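\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\b}[1]{\boldsymbol{#1}}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sM}{\mathsf M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
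\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title[Uniqueness, blow-up and branching for diblock copolymers]{Uniqueness, blow-up and branching in a diffuse interface model for diblock copolymers in an electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ternary Cahn--Hilliard--Oono system with singular potential, coupled to the equation of electrostatics, that was analyzed by Abels, Di Primio and Garcke. For non-constant mobility, uniqueness and regularization were known only under extra integrability conditions on the solution. We show that these conditions can be removed in two dimensions and cannot be removed in three. If the applied field lies in $L^r$ with $r>d$, weak solutions are unique and regularize instantaneously when $d=2$ and the mobility is of class $C^2$, and when $d=3$ and the mobility is constant. The contrast of the permittivity is arbitrary. For $d=3$ we construct a smooth, uniformly positive mobility for which a strong solution becomes discontinuous in finite time and then continues in two different ways. The example shows that the three time exponents in the known uniqueness criterion are sharp.
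\end{abstract}
\maketitle

\section{Introduction}
A diblock copolymer dissolved in a homopolymer separates on two scales, and an applied electric field can orient the resulting patterns. A diffuse interface description of this process was proposed in \cite{SW} and studied analytically by Abels, Di Primio and Garcke \cite{ADG}. We first recall the model.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain. The vector $\b c=(c_A,c_B,c_S)$ collects the concentrations of the two blocks and of the solvent, which add up to one. The free energy is
\[
\cE(\b c)=\int_\Omega \frac12\Gamma\nabla\b c:\nabla\b c+F(\b c)+\frac12\alpha(\b c-\overline{\b c})\cdot\cN(\b c-\overline{\b c})+\frac12\epsilon(\b c)|\b E|^2\d x ,
\]
with the following ingredients.
\begin{enumerate}[(i)]
\item \textbf{Local terms.} We have $\Gamma=\operatorname{diag}(\gamma_A,\gamma_B,\gamma_S)$ and $F(\b s)=\sum_i\theta_i\Psi(s_i)+I(\b s)$. Here $\Psi$ is a convex singular potential, such as $s\log s+e^{-1}$, and $I$ describes local interactions.
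\item \textbf{Long-range terms.} The matrix $\alpha$ is symmetric, with vanishing third row and column. A bar denotes the mean over $\Omega$, and $\cN$ inverts the negative Neumann Laplacian on functions of mean zero.
\item \textbf{Electric term.} The permittivity is $\epsilon(\b c)=\epsilon(c_A,c_B)$. Given the applied field $\b E_0$, the total field $\b E=\b E_0-\nabla\Phi$ is determined by $\b c$ through the last equation below.
\end{enumerate}
Let $\b P$ be the orthogonal projector onto the vectors whose components add up to zero, and let $M$ be the mobility matrix. The evolution is governed by
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_t\b c=\div(M(\b c)\nabla\b w),\\
\b w=\b P\big[-\Gamma\Delta\b c+\nabla F(\b c)+\alpha\cN(\b c-\overline{\b c})+\frac12|\b E|^2\nabla\epsilon(\b c)\big],\\
\div(\epsilon(\b c)(\b E_0-\nabla\Phi))=0
\end{cases}
\end{equation}
in $\Omega\times(0,T)$, together with
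\begin{equation}\label{eq:bc}
M(\b c)\partial_{\b n}\b w=\partial_{\b n}\b c=\b 0,\quad \Phi=0\quad\text{on }\partial\Omega\times(0,T),\qquad \b c(0)=\b c_0 .
\end{equation}

Global weak solutions are constructed in \cite{ADG}. For $\b E_0\in L^4$, uniqueness and instantaneous regularization are proved there for solutions such that
\begin{equation}\label{eq:cond}
\partial_t\b c\in L^{\frac8{8-d}}(0,T;L^2),\quad \b c\in L^{2^d}(0,T;H^2),\quad \b w\in L^{\frac8{6-d}}(0,T;H^1),\quad \Phi\in L^\infty(0,T;W^{1,4}).
\end{equation}
The first three conditions go back to Barrett and Blowey \cite{BB}. For constant mobility the results of \cite{ADG} are stated without \eqref{eq:cond}. Their proof still uses the last condition, which the existence theorem provides only if the oscillation of $\epsilon$ is small enough.

For the binary Cahn--Hilliard equation without a field, Conti, Galimberti, Gatti and Giorgini \cite{CGGG} removed the conditions of Barrett and Blowey in two dimensions. In three dimensions, Grasselli and Poiatti \cite{GP} proved convergence to equilibrium by a method that avoids uniqueness and regularity, and uniqueness has been obtained for a relaxed equation \cite{CGGGR}. To our knowledge it was not known whether uniqueness and regularization hold in three dimensions for a Cahn--Hilliard system with smooth non-degenerate mobility.

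We answer this question for \eqref{eq:sys}--\eqref{eq:bc}. All of \eqref{eq:cond} is unnecessary if $d=2$ or if $M$ is constant. If $d=3$, both uniqueness and regularization are false in general. The counterexample has no electric force, so it also applies to the usual ternary Cahn--Hilliard system with logarithmic potential.

Several ideas come from earlier work. The two-dimensional proof uses the solution-dependent dual norm of \cite{BB,CGGG}, with a $W^{1,p}$ estimate in place of the $H^2$ estimate, which is unavailable for rough fields. Exploiting the H\"older continuity of the electric potential is familiar from the thermistor problem, see \cite{LY}. Fitting the coefficients of a system to a prescribed self-similar solution is a classical source of singularities for second-order systems, see Star\'a and John \cite{SJ} and Mooney \cite{Mo}; the latter also mentions spiraling solutions. Deriving non-uniqueness from forward self-similar solutions is the scenario of Jia and \v Sver\'ak \cite{JS}. Here the difficulty is that one symmetric mobility, depending only on $\b c$, must serve one backward and two forward solutions.

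\smallskip\noindent\textbf{Plan of the paper.} Section \ref{sec:main} states the assumptions and results. Section \ref{sec:weak} establishes properties of arbitrary weak solutions, and Section \ref{sec:uniq} proves uniqueness and regularization. The counterexample is built in Section \ref{sec:counter}, using linear results proved in Appendix \ref{app}.

\section{Preliminaries and main results}\label{sec:main}
\subsection{Notation and functional setting}
We write $H=L^2(\Omega)$ and $V=H^1(\Omega)$ for both scalar and vector functions. The norm and product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We set
\[
T\Sigma=\Big\{\b y\in\R^3:\sum_iy_i=0\Big\},\quad \b G=\Big\{\b y\in[0,1]^3:\sum_iy_i=1\Big\},\quad \mathcal X=\{\b c\in V:\b c\in\b G\text{ a.e.}\},
\]
and we let $\b G^\circ$ be the relative interior of $\b G$. For measurable $\b c:\Omega\to\b G$, the field $\b E(\b c)=\b E_0-\nabla\Phi$ is defined by the weak solution $\Phi\in H^1_0(\Omega)$ of the last equation in \eqref{eq:sys}.

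\subsection{Basic assumptions}
The following are in force throughout.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $\Psi\in C^0([0,1])\cap C^4((0,1])$ is convex, $\Psi'(s)\to-\infty$ as $s\to0^+$, and $I\in C^2([0,1]^3)$.
\item\label{A2} $M$ is continuous, bounded and symmetric on $\R^3$. It annihilates $(1,1,1)$ and is uniformly positive definite on $T\Sigma$.
\item $\epsilon\in C^2(\R^2)$ is bounded above and below by positive constants.
\item $\partial\Omega$ is of class $C^{1,1}$, $\theta_i>0$, $\gamma_*:=\min_i\gamma_i>0$, and $\b E_0\in L^r(\Omega;\R^d)$ with $d<r<\infty$.
\item $\b c_0\in\mathcal X$ and $\overline{\b c_0}\in\b G^\circ$.
\end{enumerate}

\subsection{Main results}
\begin{defin}
A weak solution on $[0,T]$ is a triplet $(\b c,\b w,\Phi)$ with $\b c\in L^\infty(0,T;V)\cap H^1(0,T;V^*)$, $\b c(0)=\b c_0$ and $\b w\in L^2(0,T;V)$, such that the following hold for almost every $t$. We have $\b c\in\mathcal X$, $\Psi'(c_i)\in L^1(\Omega)$, $\b w\in T\Sigma$ a.e., $\b E=\b E_0-\nabla\Phi=\b E(\b c)$, and
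\begin{gather}
\langle\partial_t\b c,\b v\rangle+(M(\b c)\nabla\b w,\nabla\b v)=0,\label{eq:w1}\\
(\b w,\b z)=(\Gamma\nabla\b c,\nabla\b z)+\int_\Omega\Big[\nabla F(\b c)+\alpha\cN(\b c-\overline{\b c})+\tfrac12|\b E|^2\nabla\epsilon(\b c)\Big]\cdot\b z\d x\label{eq:w2}
\end{gather}
for all $\b v\in V$ and all $\b z\in V\cap L^\infty(\Omega;T\Sigma)$.
\end{defin}

Existence on $[0,\infty)$ is proved in \cite{ADG} under further conditions on $\Psi$, which the logarithmic potential satisfies. Our first two theorems concern every weak solution, however it is obtained. Their constants depend on the structural data, on a bound for $\|\b c_0\|_V$, and on the distance of $\overline{\b c_0}$ from $\b G\setminus\b G^\circ$.

\begin{thm}\label{thm:weak}
Let $d\in\{2,3\}$. Every weak solution satisfies $\b c\in C^0([0,T];V)$ and
\[
\cE(\b c(t))+\int_0^t(M(\b c)\nabla\b w,\nabla\b w)\d s=\cE(\b c_0)\qquad\forall\,t\in[0,T].
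\]
Moreover, there are $\beta>0$ and a non-decreasing function $\mathsf C$ such that, for almost every $t$,
\begin{equation}\label{eq:reg}
\|\b w(t)\|_V+\|\b c(t)\|_{C^{0,\beta}(\overline\Omega)}+\|\Phi(t)\|_{W^{1,r}(\Omega)}\le\mathsf C(\|\nabla\b w(t)\|).
\end{equation}
If $r\ge4$, the same bound holds for $\|\b c(t)\|_{H^2(\Omega)}$.
\end{thm}

Thus $\nabla\Phi(t)$ has the full integrability of $\b E_0$, whatever the contrast of $\epsilon$. The energy identity in \cite{ADG} requires $\b E_0\in W^{1,4}$ and $\Phi\in L^\infty(0,T;W^{1,4})$.

\begin{thm}\label{thm:uniq}
Assume either that $d=2$ and $M\in C^2(\R^3)$, or that $d\in\{2,3\}$ and $M$ is constant. Then any two weak solutions on $[0,T]$ satisfy
\[
\|\b c_1-\b c_2\|_{L^\infty(0,T;V^*)\cap L^2(0,T;V)}+\|\Phi_1-\Phi_2\|_{L^2(0,T;V)}\le C_T\big(\|\b c_{01}-\b c_{02}\|_{V^*}+|\overline{\b c_{01}}-\overline{\b c_{02}}|^{\frac12}\big).
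\]
In particular, weak solutions are unique. For a weak solution on $[0,\infty)$ and any $\sigma>0$,
\[
\|\partial_t\b c\|_{L^\infty(\sigma,\infty;V^*)}+\sup_{t\ge\sigma}\|\partial_t\b c\|_{L^2(t,t+1;V)}+\|\nabla\b w\|_{L^\infty(\sigma,\infty;H)}\le C_\sigma ,
\]
so that the bounds \eqref{eq:reg} are uniform for $t\ge\sigma$.
\end{thm}

In the remaining case both conclusions can fail.

\begin{thm}\label{thm:counter}
Let $d=3$ and $\b c_*\in\b G^\circ$, and let $I$ be of class $C^4$ near $\b c_*$. Assume that $\b E_0=\b 0$, or that $\epsilon$ is constant near $\b c_*$. For every $\eta>0$ there are a mobility $M\in C^\infty(\R^3)$ satisfying \ref{A2}, times $0<T_*<T$, and two weak solutions $(\b c^j,\b w^j,\Phi^j)$, $j=1,2$, on $[0,T]$, such that $|\b c^j-\b c_*|\le\eta$ and the following hold.
\begin{enumerate}[(i)]
\item The solutions coincide on $[0,T_*]$, and $\b c^j(0),\b w^j(0)\in H^2(\Omega)$. For every $T'<T_*$,
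\[
\b c^j\in H^1(0,T';H)\cap C^0([0,T'];H^2(\Omega)),\qquad \b w^j\in L^2(0,T';H^2(\Omega)).
\]
\item $\b c^j(T_*)$ is discontinuous at one point, and $\|\b c^j(t)\|_{H^2(\Omega)}\to\infty$ as $t\to T_*^-$.
\item $\b c^1(t)\ne\b c^2(t)$ for every $t\in(T_*,T]$.
\item Both solutions satisfy the first three conditions in \eqref{eq:cond} if the time exponents $\frac85$, $8$, $\frac83$ are replaced by any smaller ones.
\item On $[T_*,T]$, both are also weak solutions for a smooth mobility $\widetilde M$ satisfying \ref{A2} and $\sup|\widetilde M-M_0|\le\eta$. Here $M_0$ is a constant mobility depending only on $\Gamma$.
\end{enumerate}
\end{thm}

\begin{remark}
The domain, the potential $\Psi$ and the parameters $\gamma_i,\theta_i,\alpha$ are arbitrary in Theorem \ref{thm:counter}. By (ii) and \eqref{eq:reg}, $\|\nabla\b w^j\|$ is unbounded near $T_*$, so the estimates of Theorem \ref{thm:uniq} fail. For $\b E_0=\b 0$ we have $\Phi^j=0$, and (iv) shows that the uniqueness criterion \eqref{eq:cond} is sharp. By (v), small oscillation of $M$ does not restore uniqueness for data of finite energy.
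\end{remark}

\begin{remark}
The mobility in Theorem \ref{thm:counter} is constructed for the purpose, and the construction needs two independent concentrations. We do not decide uniqueness for the binary equation in three dimensions. We also leave open whether $M\in C^1$ suffices in Theorem \ref{thm:uniq}.
\end{remark}

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}
\subsection{The electric field}
By the De Giorgi--Nash theorem up to the boundary \cite[Theorems 8.16 and 8.29]{GT}, there is $0<\beta\le\min\{\frac12,1-\frac dr\}$ such that $\|\Phi\|_{C^{0,\beta}(\overline\Omega)}\le C$ for all measurable $\b c:\Omega\to\b G$. For $x_0\in\overline\Omega$ we write $\Omega_\varrho=\Omega\cap B_\varrho(x_0)$.

\begin{lem}\label{lem:field}
Uniformly in $\b c$, the field $\b E=\b E(\b c)$ satisfies $\int_{\Omega_\varrho}|\b E|^2\le C\varrho^{d-2+2\beta}$ for $\varrho\le1$. Moreover, for every $\delta>0$,
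\begin{equation}\label{eq:form}
\|v\b E\|^2\le\delta\|\nabla v\|^2+C_\delta\|v\|^2\qquad\forall\,v\in V.
\end{equation}
\end{lem}
\begin{proof}
Let $v\in C_c^\infty(B_\varrho(x_0))$. Put $k=0$ if the ball meets $\partial\Omega$, and $k=\Phi(x_0)$ otherwise. Then $|\Phi-k|\le C\varrho^\beta$ on $\Omega_\varrho$. Testing the equation for $\Phi$ with $(\Phi-k)v^2\in H_0^1(\Omega)$ gives
\[
\int_\Omega\epsilon|\b E|^2v^2=\int_\Omega\epsilon\,v^2\b E\cdot\b E_0+2\int_\Omega\epsilon(\Phi-k)v\,\b E\cdot\nabla v .
\]
Hence $\|v\b E\|\le C\|v\b E_0\|+C\varrho^\beta\|\nabla v\|$. Taking a cutoff function for $v$ proves the first claim.

Next choose smooth functions $\chi_j$, supported in balls of radius $\varrho$, with $\sum_j\chi_j^2=1$ on $\overline\Omega$. Applying the last estimate to $\chi_jv$ and summing, we find
\[
\|v\b E\|^2\le C\|\b E_0\|^2_{L^r}\|v\|^2_{L^{2r/(r-2)}}+C\varrho^{2\beta}\|\nabla v\|^2+C_\varrho\|v\|^2
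\]
for smooth $v$, and by density for $v\in V$. Since $r>d$, the embedding $V\hookrightarrow L^{2r/(r-2)}$ is compact. Choosing $\varrho$ small yields \eqref{eq:form}.
\end{proof}

\begin{lem}\label{lem:convex}
If $\b c\in\mathcal X$ and $\b w$ satisfy \eqref{eq:w2}, then for all $\b c'\in\mathcal X$
\begin{equation}\label{eq:convex}
\cE(\b c')-\cE(\b c)-(\b w,\b c'-\b c)\ge\frac{\gamma_*}4\|\nabla(\b c'-\b c)\|^2-C\|\b c'-\b c\|_{V^*}^2 .
\end{equation}
\end{lem}
\begin{proof}
Let $\b z=\b c'-\b c$, $\b E=\b E(\b c)$ and $\b E'=\b E(\b c')$. The difference $\b E-\b E'$ is the gradient of a function in $H_0^1(\Omega)$, so it is orthogonal to both $\epsilon(\b c)\b E$ and $\epsilon(\b c')\b E'$. Therefore
\[
\int_\Omega\epsilon(\b c')|\b E|^2-\int_\Omega\epsilon(\b c')|\b E'|^2=\int_\Omega\epsilon(\b c')|\b E-\b E'|^2=\int_\Omega(\epsilon(\b c')-\epsilon(\b c))\,\b E\cdot(\b E-\b E').
\]
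The second equality gives
\begin{equation}\label{eq:Ediff}
\|\b E-\b E'\|\le C\big\||\b z|\b E\big\|,
\end{equation}
and then the first gives
\[
\Big|\int_\Omega\epsilon(\b c')|\b E'|^2-\epsilon(\b c)|\b E|^2-|\b E|^2\nabla\epsilon(\b c)\cdot\b z\Big|\le C\big\||\b z|\b E\big\|^2 .
\]
We now test \eqref{eq:w2} with $\b z$. Since $\Psi$ is convex and $I\in C^2$, the left side of \eqref{eq:convex} is at least $\frac{\gamma_*}2\|\nabla\b z\|^2-C\|\b z\|^2-C\||\b z|\b E\|^2$. We conclude by \eqref{eq:form} and $\|\b z\|^2\le\|\b z\|_V\|\b z\|_{V^*}$.
\end{proof}

\subsection{The energy identity}
Put $\b z_h=\b c(t+h)-\b c(t)$. Using \eqref{eq:convex} at both times, we have for almost every $t$
\[
(\b w(t),\b z_h)-C\|\b z_h\|_{V^*}^2\le\cE(\b c(t+h))-\cE(\b c(t))\le(\b w(t+h),\b z_h)+C\|\b z_h\|_{V^*}^2 .
\]
After division by $h$, both bounds converge in $L^1_{\rm loc}(0,T)$ to $\langle\partial_t\b c,\b w\rangle=-(M(\b c)\nabla\b w,\nabla\b w)$. Thus $\cE(\b c)$ agrees almost everywhere with a primitive $e$ of this function.

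Fix $s\in[0,T]$. The map $\b c$ is continuous in $H$ and weakly continuous in $V$. Apart from the gradient term, $\cE$ is continuous on $\mathcal X$ for the norm of $H$, by \eqref{eq:Ediff} and dominated convergence. Hence $\cE(\b c(s))\le e(s)$.

Conversely, \eqref{eq:convex} with $\b c'=\b c(s)$ gives, for almost every $t$,
\[
\cE(\b c(s))\ge e(t)-C|t-s|^{1/2}\|\b w(t)\|_V-C|t-s|.
\]
Since $\b w\in L^2(0,T;V)$, the errors tend to zero along a suitable sequence $t\to s$. So $\cE(\b c(s))=e(s)$, which is the energy identity. It follows that $(\Gamma\nabla\b c,\nabla\b c)$ is continuous in time, and therefore $\b c\in C^0([0,T];V)$. We also obtain, independently of $T$,
\begin{equation}\label{eq:basic}
\sup_t\|\b c(t)\|_V^2+\int_0^T\|\nabla\b w\|^2\d t\le C .
\end{equation}

\subsection{Estimates at a fixed time}
Let $\Lambda=1+\|\nabla\b w(t)\|$. A constant $\b c'\in\b G$ in \eqref{eq:convex} gives $\overline{\b w}\cdot(\b c'-\overline{\b c_0})\le C\Lambda$. As $\overline{\b c_0}\in\b G^\circ$, we infer
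\begin{equation}\label{eq:wV}
\|\b w\|_V\le C\Lambda .
\end{equation}

Let $\b c'$ equal $\b c$ outside $\Omega_\varrho$, and let each of its components minimize the Dirichlet integral under this constraint. By the maximum principle, $\b c'\in\mathcal X$. We test \eqref{eq:w2} with $\b c-\b c'$ and use that $\Psi'(c_i)(c_i-c_i')\ge\Psi(c_i)-\Psi(c_i')\ge-C$. By Lemma \ref{lem:field} and $V\hookrightarrow L^6$,
\[
\gamma_*\int_{\Omega_\varrho}|\nabla(\b c-\b c')|^2\le C\int_{\Omega_\varrho}1+|\b w|+|\b E|^2\le C\Lambda\varrho^{d-2+2\beta}.
\]
The function $\b c'$ is harmonic in $\Omega_\varrho$ and satisfies the Neumann condition on $\partial\Omega\cap B_\varrho(x_0)$. Its gradient estimate gives, for $s\le\varrho$ and $\varrho$ small,
\[
\int_{\Omega_s}|\nabla\b c|^2\le C\Big(\frac s\varrho\Big)^d\int_{\Omega_\varrho}|\nabla\b c|^2+C\Lambda\varrho^{d-2+2\beta}.
\]
Campanato's iteration and Morrey's Dirichlet growth theorem \cite[Chapter III]{Gi} yield $\|\b c\|_{C^{0,\beta}}^2\le C\Lambda$. The $W^{1,r}$ estimate for the Dirichlet problem with H\"older coefficients then bounds $\Phi$, and \eqref{eq:reg} follows.

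For $\b f\in V^*$, let $\b c[\b f]$ be the minimizer over $\mathcal X$ of
\[
\int_\Omega\frac12\Gamma\nabla\b c:\nabla\b c+\frac12|\b c|^2+\sum_i\theta_i\Psi(c_i)\d x-\langle\b f,\b c\rangle .
\]
By strong convexity, $\b f\mapsto\b c[\b f]$ is Lipschitz from $V^*$ to $V$. For $\b f_1\in V$ and $\b f_2\in H$ we claim that
\begin{equation}\label{eq:H2}
\|\b c[\b f_1+\b f_2]\|_{H^2}^2\le C\big(1+\|\nabla\b f_1\|\,\|\nabla\b c[\b f_1+\b f_2]\|+\|\b f_2\|^2\big).
\end{equation}
To see this, extend $\sum_i\theta_i\Psi(s_i)$ by $+\infty$ to the plane containing $\b G$, and replace it by a Moreau--Yosida approximation $\psi$. The new minimizer solves the Neumann problem
\[
-\b P\Gamma\Delta\b c+\b P\b c+\nabla\psi(\b c)=\b P(\b f_1+\b f_2).
\]
It lies in $H^2$, because $\b P\Gamma$ is symmetric and positive on $T\Sigma$. Testing with $-\Delta\b c$ and using the monotonicity of $\nabla\psi$ gives $\gamma_*\|\Delta\b c\|^2\le(\nabla\b f_1,\nabla\b c)+\|\b f_2\|\|\Delta\b c\|$. These minimizers converge weakly in $V$ to $\b c[\b f_1+\b f_2]$, which proves \eqref{eq:H2}.

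By \eqref{eq:w2} and convexity, a weak solution satisfies $\b c=\b c[\b w+\b f]$ with
\[
\b f=\b c-\nabla I(\b c)-\alpha\cN(\b c-\overline{\b c})-\tfrac12|\b E|^2\nabla\epsilon(\b c).
\]
Note that $\b f\in V^*$ by \eqref{eq:form}. If $r\ge4$, then \eqref{eq:reg} bounds $\b f$ in $H$, and \eqref{eq:H2} completes the proof of Theorem \ref{thm:weak}. \qed

\smallskip
In two dimensions we need the precise dependence on $\Lambda$.

\begin{lem}\label{lem:W1p}
Let $d=2$. There is $\vartheta\in(0,1)$ such that $\|\nabla\b c\|_{L^p}\le C\Lambda^{\vartheta/2}$ for almost every $t$, where $p=2/(1-\vartheta)$.
\end{lem}
\begin{proof}
Meyers' theorem \cite{Me} gives $s\in(1,2)$ with $\|\b E\|_{L^{2s}}\le C$, uniformly in $\b c$. Thus $\|\b f\|_{L^s}\le C$. Fix $q\in(1,s)$. For $k\ge1$ let $\b f_k=\b f\,1_{\{|\b f|\le k\}}$ and $\b c_k=\b c[\b w+\b f_k]$. Since $L^q\hookrightarrow V^*$,
\[
\|\b c-\b c_k\|_V\le C\|\b f-\b f_k\|_{L^q}\le Ck^{1-s/q}.
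\]
In particular $\|\b c_k\|_V\le C$, and \eqref{eq:H2} gives $\|\b c_k\|_{H^2}\le C(\Lambda^{1/2}+k^{1-s/2})$. With $\vartheta_0=\min\{\frac s2,\frac sq-1\}$ we obtain
\[
\mathsf K(k):=\inf_{\b z\in H^2}\big(\|\b c-\b z\|_V+k^{-1}\|\b z\|_{H^2}\big)\le C\min\{1,\Lambda^{1/2}k^{-1}\}+Ck^{-\vartheta_0}.
\]
For $0<\vartheta<\vartheta_0$, real interpolation yields
\[
\|\b c\|_{H^{1+\vartheta}}^2\le C+C\int_1^\infty k^{2\vartheta-1}\mathsf K(k)^2\d k\le C\Lambda^\vartheta .
\]
Finally, $H^{1+\vartheta}\hookrightarrow W^{1,p}$.
\end{proof}

\section{Proof of Theorem \ref{thm:uniq}}\label{sec:uniq}
Set
\[
\b m=\overline{\b c_{01}}-\overline{\b c_{02}},\qquad \b g=\b c_1-\b c_2-\b m,\qquad \Lambda=1+\|\nabla\b w_1\|+\|\nabla\b w_2\|.
\]
Let $\b f(t)\in V$ be the $T\Sigma$-valued function of mean zero with $(M(\b c_1)\nabla\b f,\nabla\b v)=(\b g,\b v)$ for all $\b v\in V$. Define $Y\ge0$ by $Y^2=(\b g,\b f)$. Then $Y$ is continuous in time and is comparable to $\|\nabla\b f\|$ and to $\|\b g\|_{V^*}$. Adding \eqref{eq:convex} for the two solutions and using \eqref{eq:wV}, we get
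\begin{equation}\label{eq:mono}
(\b w_1-\b w_2,\b g)\ge\frac{\gamma_*}2\|\nabla\b g\|^2-CY^2-C\Lambda|\b m| .
\end{equation}
We shall prove that, in the sense of distributions,
\begin{equation}\label{eq:gronwall}
\frac{\mathrm d}{\mathrm dt}Y^2+\frac{\gamma_*}2\|\nabla\b g\|^2\le C\Lambda^2Y^2+C\Lambda|\b m| .
\end{equation}

\subsection{The constant mobility case}
Here $\frac{\mathrm d}{\mathrm dt}Y^2=2\langle\partial_t\b g,\b f\rangle=-2(\b w_1-\b w_2,\b g)$, so \eqref{eq:gronwall} follows from \eqref{eq:mono}.

\subsection{The two-dimensional case}
We first show that $Z:=\|\b g\|+\|\b f\|_{H^2}+\|\nabla\b f\|_{L^\infty}$ satisfies
\begin{equation}\label{eq:Z}
Z^2\le CY(\|\nabla\b g\|+\Lambda Y).
\end{equation}
Let $p,\vartheta$ be as in Lemma \ref{lem:W1p}. Inverting $M$ on $T\Sigma$, we have
\[
-\Delta\b f=M(\b c_1)^{-1}\Big(\b g+\sum_k\partial_k[M(\b c_1)]\,\partial_k\b f\Big),\qquad\partial_{\b n}\b f=\b 0 .
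\]
Since $\nabla\b c_1\in L^p$ with $p>2$, finitely many applications of elliptic regularity give $\b f\in W^{2,p}$, and
\[
\|\b f\|_{W^{2,p}}\le C\|\b g\|_{L^p}+C\Lambda^{\vartheta/2}\|\nabla\b f\|_{L^\infty}.
\]
We also have the interpolation inequalities
\[
\|\nabla\b f\|_{L^\infty}\le CY^{\frac\vartheta{1+\vartheta}}\|\b f\|_{W^{2,p}}^{\frac1{1+\vartheta}},\qquad\|\b g\|_{L^p}\le CY^{\frac{1-\vartheta}2}\|\nabla\b g\|^{\frac{1+\vartheta}2}.
\]
Young's inequality gives $\|\b f\|_{W^{2,p}}\le CY^{\frac{1-\vartheta}2}(\|\nabla\b g\|+\Lambda Y)^{\frac{1+\vartheta}2}$. This proves \eqref{eq:Z} for $\|\nabla\b f\|_{L^\infty}$. The other two terms follow from $\|\b g\|^2\le CY\|\nabla\b g\|$ and $\|\b f\|_{H^2}\le C\|\b g\|+C\|\nabla\b c_1\|\|\nabla\b f\|_{L^\infty}$. In particular $Z^2\le C\Lambda$, so $Z\in L^4(0,T)$.

Denote evaluation at time $t+h$ by a superscript $h$. By the symmetry of $M$,
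\[
(Y^h)^2-Y^2=(\b g^h-\b g,\b f^h+\b f)-\big([M(\b c_1^h)-M(\b c_1)]\nabla\b f^h,\nabla\b f\big).
\]
The last product equals $(\b c_1^h-\b c_1,\b\Xi)$, where
\[
\Xi_i=\int_0^1\partial_iM\big(\b c_1+s(\b c_1^h-\b c_1)\big)\nabla\b f^h:\nabla\b f\d s .
\]
Since $M\in C^2$ and $\|\nabla\b c_1\|\le C$, we have $\|\b\Xi\|_V\le CZ^hZ$. Also $\|\b c_1^h-\b c_1\|_{V^*}\le C\int_t^{t+h}\Lambda$. We divide by $h$ and pass to the limit in $L^1_{\rm loc}(0,T)$, using $\Lambda\in L^2$ and $Z\in L^4$. This gives
\[
\frac{\mathrm d}{\mathrm dt}Y^2\le2\langle\partial_t\b g,\b f\rangle+C\Lambda Z^2 .
\]
By \eqref{eq:w1},
\[
\langle\partial_t\b g,\b f\rangle=-(\b w_1-\b w_2,\b g)-\big([M(\b c_1)-M(\b c_2)]\nabla\b w_2,\nabla\b f\big),
\]
and the last product is bounded by $C\Lambda(Z^2+|\b m|)$. Now \eqref{eq:mono}, \eqref{eq:Z} and Young's inequality give \eqref{eq:gronwall}.

\subsection{Continuous dependence and regularization}
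Gronwall's lemma and \eqref{eq:basic} give the asserted estimate for $\b c_1-\b c_2$. The estimate for $\Phi_1-\Phi_2$ follows from \eqref{eq:Ediff} and \eqref{eq:form}.

For a global solution, we apply \eqref{eq:gronwall} to $\b c(\cdot+h)$ and $\b c$, for which $\b m=\b 0$. If $\sigma\le1$, $t\ge\sigma$ and $s\in(t-\sigma,t)$, then
\[
\|\b c^h(t)-\b c(t)\|_{V^*}^2+\int_t^{t+1}\|\b c^h-\b c\|_V^2\le C\|\b c^h(s)-\b c(s)\|_{V^*}^2 .
\]
By \eqref{eq:basic}, the average of the right side over $s$ is at most $Ch^2/\sigma$. Letting $h\to0$ gives the bounds on $\partial_t\b c$. Finally, $\|\nabla\b w\|\le C\|\partial_t\b c\|_{V^*}$ by \eqref{eq:w1}. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}
We identify $\R^2$ with $\C$, so that $a\cdot b=\Re(a\bar b)$. From now on $r$ denotes the radial variable in $\R^3$, and the singularity is placed at the origin of space-time. For a map $\sM$ from $\C$ to the real symmetric $2\times2$ matrices, and for $\omega,\lambda>0$, we set
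\[
\mathcal P=\partial_t+\Delta^2,\qquad\cD(u)=\div(\sM(u)\nabla\Delta u),\qquad S_\lambda u(x,t)=\lambda^{-i\omega}u(\lambda x,\lambda^4t).
\]
We also write $\rho(x,t)=(|x|^4+|t|)^{1/4}$. The kernel of $e^{-t\Delta^2}$ on $\R^3$ is $K_t(x)=t^{-3/4}K(t^{-1/4}x)$, where $K$ is a real radial Schwartz function of integral one.

\subsection{Spiraling solutions of the leading-order system}
\begin{prop}\label{prop:model}
For every $\eta>0$ there are $\omega,\nu>0$, compact intervals $\mathcal A_+\subset(0,1)$ and $\mathcal A_-\subset(4,\infty)$, a smooth map $\sM$, and functions $u^1,u^2\in C^\infty(\R^4\setminus\{0\};\C)$ with the following properties.
\begin{enumerate}[(a)]
\item $\nu\,\Id\le\sM\le\Id$ and $\sM(e^{i\varphi}u)=e^{i\varphi}\sM(u)e^{-i\varphi}$. Moreover, $\sM(u)=\Id$ unless $|u|\in\mathcal A_+\cup\mathcal A_-$, and $|\sM(u)-\Id|\le\eta$ for $|u|\le1$.
\item $\partial_tu^j+\cD(u^j)=0$, $S_\lambda u^j=u^j$ for all $\lambda>0$, and $u^j(x,0)=|x|^{i\omega}$.
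\item $u^1=u^2$ for $t\le0$, $|u^j|\le2$ for $t\ge0$, and $u^1(0,1)\ne u^2(0,1)$.
\end{enumerate}
\end{prop}

The idea is to solve $\mathcal Pu=\text{source}$, with a source concentrated where $|u|$ takes values that occur nowhere else. The source can then be absorbed into the mobility.

\begin{proof}
A function invariant under all $S_\lambda$ is determined, for $\pm t>0$, by its \emph{profile} at $t=\pm1$. All profiles below are radial, and $\omega$ is small.

\emph{Step 1: the free solution.} For $t>0$ let $u^0=K_t*|x|^{i\omega}$, with profile $U^0$. The integrals
\[
\int\big(|K(z)|+|\nabla K(z)|\big)\log^2\frac{|x-z|}{2+|x|}\d z
\]
are bounded uniformly in $x$. Expanding the exponential, we find, uniformly in $r\ge0$,
\begin{equation}\label{eq:U0}
|U^0|^2=1+O(\omega^2),\qquad U^0=1+O(\omega\log(2+r)).
\end{equation}
We also find $U^0=1+i\omega W+O(\omega^2)$ in $C^1([0,1])$. Here $W=K*\log|x|$ is real, and $|W'(r)|\le Cr$. By dominated convergence, $U^0-r^{i\omega}\to0$ as $r\to\infty$.

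\emph{Step 2: two forced solutions.} Fix a smooth, radial, non-increasing $\phi\ge0$ of integral one, which is constant for $r\le\frac12$ and zero for $r\ge1$. The function $\Theta=\phi*\frac1{4\pi|x|}$ is positive, has $\Theta'<0$ for $r>0$, and equals $\frac1{4\pi r}$ for $r\ge1$. Put $\phi_\delta=\delta^{-3}\phi(\cdot/\delta)$ and $\Theta_\delta=\delta^{-1}\Theta(\cdot/\delta)$.

For $\zeta\in\C$ with $|\zeta|\le\frac12$ and for $0<\delta\le\frac12$, let $g(s,\xi)=s^{(1+\zeta)/4}\hat\phi(\delta s^{1/4}\xi)$ and
\begin{align*}
\hat v_+(\xi,t)&=|\xi|^2\int_0^te^{-(t-s)|\xi|^4}g(s,\xi)\d s&&(t\ge0),\\
\hat v_-(\xi,t)&=|\xi|^2\int_{-\infty}^te^{-(t-s)|\xi|^4}g(|s|,\xi)\d s&&(t\le0,\ \xi\ne0).
\end{align*}
A change of variables gives
\[
\hat v_-(\xi,0)=\mathfrak g\,|\xi|^{-3-\zeta},\qquad \mathfrak g=\int_0^\infty e^{-s}s^{(1+\zeta)/4}\hat\phi(\delta s^{1/4})\d s .
\]
Define the remainders $R_\pm$ by
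\[
\hat v_+(\cdot,1)=\hat\Theta_\delta+\hat R_+,\qquad\hat v_-(\cdot,-1)=\hat\Theta_\delta+\mathfrak g\,|\xi|^{-3-\zeta}e^{-|\xi|^4}+\hat R_- ,
\]
where $\hat\Theta_\delta=|\xi|^{-2}g(1,\xi)$. We claim that, uniformly in $\delta$ and $\zeta$,
\[
|\hat R_\pm|\le C|\xi|^{-2}(1+|\xi|)^{-4}.
\]
For $|\xi|\ge1$ this follows from $|g(s,\xi)-g(1,\xi)|\le C|s-1|$, which holds because $\hat\phi$ and $\xi\cdot\nabla\hat\phi$ are bounded. For $|\xi|\le1$ it follows from $\hat v_+(\xi,1)=O(|\xi|^2)$ and $\hat v_-(\xi,-1)=e^{|\xi|^4}\hat v_-(\xi,0)+O(|\xi|^2)$.

The functions $R_\pm$ are holomorphic in $\zeta$ and real for $\zeta=0$. We now take $\zeta=i\omega$. Radial Fourier inversion, the bound $|\sin s|/s\le\min\{1,s^{-1/2}\}$ and Cauchy's estimate in $\zeta$ give, uniformly in $\delta$,
\begin{equation}\label{eq:R}
|R_\pm|\le C(1+r)^{-1/2},\qquad|R_\pm'|\le C,\qquad|\Im R_\pm|+|\Im R_\pm'|\le C\omega .
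\end{equation}

Away from $\xi=0$, the Fourier transform of $|x|^{i\omega}$ is $b_\omega|\xi|^{-3-i\omega}$, with $b_\omega=-2\pi^2i\omega+O(\omega^2)$. Set $\sigma_-=b_\omega/\mathfrak g$. For small $\delta$, the value of $\mathfrak g$ at $\zeta=0$ is real and close to $\int_0^\infty e^{-s}s^{1/4}\d s>0$. Thus
\begin{equation}\label{eq:sigma}
\sigma_-=-ik\omega+O(\omega^2),\qquad k\in\R,\quad C^{-1}\le k\le C,
\end{equation}
uniformly in $\delta$. Let $\sigma_+=-\eta'\omega(1+i)$, where $\eta'\in(0,1)$ is chosen below. Define
\[
u^+=u^0+\sigma_+v_+\quad(t>0),\qquad u^-=|x|^{i\omega}+\sigma_-\mathcal F^{-1}\big[\hat v_-(\cdot,t)-\hat v_-(\cdot,0)\big]\quad(t<0),
\]
where the bracket is locally integrable. We use different values $\delta=\delta_\pm$ for the two signs. Both functions are invariant under $S_\lambda$. By the choice of $\sigma_-$, they satisfy
\begin{equation}\label{eq:forced}
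\mathcal Pu^\pm=-\sigma_\pm|t|^{(1+i\omega)/4}\Delta\phi_{\delta_\pm|t|^{1/4}} ,
\end{equation}
and their profiles are
\begin{equation}\label{eq:profile}
U^\pm=U^0+\sigma_\pm X_\pm,\qquad X_\pm=\Theta_{\delta_\pm}+R_\pm .
\end{equation}
In particular, the profiles are bounded and $U^\pm-r^{i\omega}\to0$ as $r\to\infty$.

Let $u^1=u^2=u^-$ for $t<0$, and let $u^1=u^0$ and $u^2=u^+$ for $t>0$. These functions extend continuously, with value $|x|^{i\omega}$, to the points $(x,0)$ with $x\ne0$. Near such points they solve $\mathcal Pu^j=0$. Since $\mathcal P$ is hypoelliptic, $u^j\in C^\infty(\R^4\setminus\{0\})$.

\emph{Step 3: the fluxes.} Define $J_\pm=-(\Delta U^\pm)'-\sigma_\pm\phi_{\delta_\pm}'$. By \eqref{eq:forced}, at $t=\pm1$ we have
\[
\div\Big(J_\pm\frac xr\Big)=\partial_tu^\pm=\pm\frac14\big(i\omega U^\pm-r(U^\pm)'\big),
\]
and therefore
\begin{equation}\label{eq:J}
J_\pm(r)=\pm\frac1{4r^2}\int_0^rs^2\big(i\omega U^\pm-s(U^\pm)'\big)\d s .
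\end{equation}
Let $\mathcal I_\pm=[\delta_\pm/2,\delta_\pm]$, which contains the support of $\phi'_{\delta_\pm}$. We shall arrange that, for each sign,
\begin{equation}\label{eq:goal}
J_\pm\cdot\sigma_\pm<0\ \text{ and }\ |U^\pm|'\ne0\ \text{ on }\mathcal I_\pm,\qquad|U^\pm(r)|\notin\mathcal A_\pm:=|U^\pm|(\mathcal I_\pm)\ \text{ for }r\notin\mathcal I_\pm .
\end{equation}
We use the following consequence of the monotonicity of $\Theta$. If a function is close enough to $\Theta$, both uniformly on $[0,\infty)$ and in $C^1([0,2])$, then on $[\frac12,1]$ it has negative derivative and exceeds $\Theta(1)/2$. Moreover, it takes the values attained on $[\frac12,1]$ nowhere else.

\emph{Step 4: choice of the parameters.} We choose, in this order, $\delta_+$, $\eta'$, $\omega$ and $\delta_-$.

Consider first the forward profile, and write $\delta=\delta_+$. By \eqref{eq:U0}, \eqref{eq:R} and \eqref{eq:profile},
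\[
|U^+|^2=1-2\eta'\omega\Re X_++O_\delta(\omega^2),
\]
uniformly on $[0,\infty)$ and in $C^1([0,1])$. Hence, in the two norms of Step 3,
\[
\frac{\delta\,(1-|U^+(\delta y)|^2)}{2\eta'\omega}=\Theta(y)+O(\delta)+O_{\delta,\eta'}(\omega).
\]
By \eqref{eq:J} and Step 1, on $\mathcal I_+$ we have
\[
J_+=\frac{\omega r}{12}\big(i+O(\delta^2)+O_\delta(\eta'+\omega)\big).
\]
Note that $i\cdot(1+i)=1$. Taking $\delta$ small, then $\eta'$ small, and then $\omega$ small, we obtain \eqref{eq:goal} for the plus sign. We also obtain $|U^0|,|U^+|\le2$, $U^+(0)\ne U^0(0)$ and
\begin{equation}\label{eq:fw}
\mathcal A_+\subset(0,1-c\,\omega],\qquad\frac{|\sigma_+|^2|\phi'_\delta|}{|J_+\cdot\sigma_+|}\le C_\delta\eta'\le\eta\quad\text{on }\mathcal I_+,
\end{equation}
where $c>0$ does not depend on $\omega$.

Next we bound $|U^-|$ from below, uniformly in $\delta_-$. By \eqref{eq:R}, we have $|\Im X_-|\le C\omega$ and $\log(2+r)|X_-|\le C(1+|X_-|)$. By \eqref{eq:U0} and \eqref{eq:sigma}, the complex conjugate of $U^0$ multiplied by $\sigma_-$ equals $-ik\omega+O(\omega^2\log(2+r))$. Therefore
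\[
|U^-|^2\ge1-C\omega^2(1+|X_-|)+C^{-1}\omega^2|X_-|^2\ge1-C\omega^2 .
\]
We fix $\omega$ so small that, by \eqref{eq:U0} and \eqref{eq:fw}, neither $|U^-|$ nor $|U^0|$ takes values in $\mathcal A_+$.

Finally, let $\delta=\delta_-\to0$. By \eqref{eq:profile}, $\delta U^-(\delta y)/\sigma_-\to\Theta(y)$ in the two norms of Step 3. Then \eqref{eq:J} gives, uniformly for $y\in[\frac12,1]$,
\[
\frac{J_-(\delta y)\cdot\sigma_-}{|\sigma_-|^2}\longrightarrow\frac1{4y^2}\int_0^ys^3\Theta'(s)\d s<0 .
\]
Thus \eqref{eq:goal} holds for the minus sign, and $\mathcal A_-\subset(4,\infty)$, once $\delta_-$ is small.

\emph{Step 5: the mobility.} For $r\in\mathcal I_\pm$ define
\[
\sM_\pm(r)=\Big(\Id+\frac{\phi'_{\delta_\pm}(r)}{J_\pm(r)\cdot\sigma_\pm}\,\sigma_\pm\otimes\sigma_\pm\Big)^{-1}.
\]
The quotient is non-negative by \eqref{eq:goal}, so $0<\sM_\pm\le\Id$. Also $\sM_\pm^{-1}J_\pm=J_\pm+\sigma_\pm\phi'_{\delta_\pm}=-(\Delta U^\pm)'$.

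By \eqref{eq:goal}, the map $(\varphi,r)\mapsto e^{i\varphi}U^\pm(r)$ is a diffeomorphism from $(\R/2\pi\mathbb Z)\times\mathcal I_\pm$ onto the annulus $\{|u|\in\mathcal A_\pm\}$. On these two annuli we set
\[
\sM(e^{i\varphi}U^\pm(r))=e^{i\varphi}\sM_\pm(r)e^{-i\varphi},
\]
and elsewhere we set $\sM=\Id$. This map is smooth, because $\phi'_{\delta_\pm}$ vanishes to infinite order at the ends of $\mathcal I_\pm$. Property (a) follows, using \eqref{eq:fw}.

The profile $U^0$ avoids both annuli. Each $U^\pm$ meets them only for $r\in\mathcal I_\pm$. Hence $\sM(U^0)=\Id$, and $-\sM(U^\pm)(\Delta U^\pm)'=J_\pm$ for all $r$. So $\partial_tu^j+\cD(u^j)=0$ at $t=\pm1$. By scaling and continuity, the equation holds on $\R^4\setminus\{0\}$.
\end{proof}

\subsection{Reduction of the full system}
Assume that $0\in\Omega$. Choose a linear isomorphism $L:\R^2\to T\Sigma$ with $L^T\Gamma L=\Id$, and apply Proposition \ref{prop:model} with $\eta/|L|^2$ in place of $\eta$. We seek $\b c=\b c_*+\varsigma Lv$ with $|v|\le1+\max_j\sup|u^j|$. The constant $\varsigma>0$ is fixed so small that these values of $\b c$ lie within $\eta$ of $\b c_*$, in a compact subset of $\b G^\circ$ near which $F$ is $C^4$ and the electric force vanishes. Define
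\[
M(\b s)=L\,\sM\big(\varsigma^{-1}L^{-1}\b P(\b s-\b c_*)\big)L^T,\qquad h(v)=\varsigma^{-1}L^T\nabla F(\b c_*+\varsigma Lv).
\]
Then $M$ is smooth and satisfies \ref{A2}, and $h\in C^3$. With $L^T\b w=\varsigma\mu$, the system \eqref{eq:sys} becomes
\[
\partial_tv=\div(\sM(v)\nabla\mu),\qquad\mu=-\Delta v+q(v),\qquad q(v):=h(v)+L^T\alpha L\,\cN(v-\overline v).
\]
Equivalently,
\begin{equation}\label{eq:v}
\partial_tv+\cD(v)=\mathcal L(v):=\div(\sM(v)\nabla q(v)).
\end{equation}

Fix $\eta_0\in(0,\frac13)$ such that $\sM(u)=\Id$ for $||u|-1|\le3\eta_0$. Fix $R$ such that $||u^j|-1|\le\eta_0$ outside the \emph{core}
\[
\cC=\{|x|\le R|t|^{1/4}\}.
\]
Let $u$ be either $u^1$ or $u^2$. By scaling, $|\nabla^ku|\le C_k\rho^{-k}$ and $|\partial_tu|\le C\rho^{-4}$. The linearization of $\cD$ at $u$ is $\Delta^2+\cB$, where
\begin{equation}\label{eq:B}
\cB z=(\sM(u)-\Id)\Delta^2z+\sum_{k=0}^3b_k\nabla^kz,\qquad|b_k|\le C\rho^{k-4}.
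\end{equation}
All coefficients of $\cB$ vanish outside $\cC$.

Let $Y_\kappa$ be the space of functions on $\R^4$ with norm $\|\rho^{-\kappa}f\|_{L^2}$. Put $\cK(x,t)=K_t(x)1_{\{t>0\}}$ and, for $X\in\R^4$,
\[
\cG f(X)=\int_{\R^4}\big[\cK(X-X')-\cK(-X')\big]f(X')\d X' .
\]
We call an operator \emph{causal} if its output on $\{t<0\}$ depends only on its input on $\{t<0\}$. The operator $\cG$ is causal. The next result is proved in Appendix \ref{app}.

\begin{prop}\label{prop:linear}
\begin{enumerate}[(a)]
\item For $|\kappa|\le\frac14$ and $f\in Y_\kappa$, we have $\mathcal P\cG f=f$ and
\begin{equation}\label{eq:weighted}
\|\partial_t\cG f\|_{Y_\kappa}+\sum_{k=0}^4\|\rho^{k-4}\nabla^k\cG f\|_{Y_\kappa}\le C\|f\|_{Y_\kappa}.
\end{equation}
\item There is $\kappa\in(0,\frac14]$ such that $\Id+\cB\cG$ is invertible on $Y_\kappa$ for both choices of $u$. The inverses are causal, and their outputs coincide on $\{t<0\}$.
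\end{enumerate}
\end{prop}

\subsection{The fixed point argument}
Fix $\kappa$ as in Proposition \ref{prop:linear}(b), and write $Y=Y_\kappa$ and $Q_\tau=\Omega\times(-\tau,\tau)$. Choose $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on a ball $B_{2r_0}$. Choose a real function $\ell\in C^\infty(\overline\Omega\setminus\{0\})$ that equals $\log|x|$ near $\operatorname{supp}\chi$ and vanishes near $\partial\Omega$. Set
\[
a=e^{i\omega\ell}+\chi\,(u-|x|^{i\omega}).
\]
Then $a=u$ on $B_{2r_0}$, $a=1$ near $\partial\Omega$, and
\begin{equation}\label{eq:a}
\|a(t)\|_{H^2}\le C|t|^{-1/8},\qquad\|\nabla\Delta a(t)\|\le C|t|^{-3/8},\qquad\|\partial_ta(t)\|\le C|t|^{-5/8}.
\end{equation}
We take $\tau=16^{-n_0}$ so small that $R\tau^{1/4}\le r_0$ and $||a|-1|\le\eta_0$ on $Q_\tau\setminus\cC$.

Let $A$ be the negative Neumann Laplacian on $H$. For $f\in Y$, solve $\partial_tz+A^2z=f$ on $Q_1$ with $z(-1)=0$, and let $\mathcal Sf=z-z(0,0)$. By the spectral theorem and elliptic regularity, $\mathcal S$ is bounded from $Y$ into
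\begin{equation}\label{eq:maxreg}
H^1(-1,1;H)\cap L^2(-1,1;D(A^2))\cap C^0([-1,1];H^2(\Omega))\hookrightarrow C^0(\overline{Q_1}).
\end{equation}
The operator $\mathcal S$ is causal.

The difference $\mathcal Wf=\mathcal Sf-\cG f$ solves $\mathcal P\mathcal Wf=0$ in $Q_1$. By interior regularity, each of its derivatives is bounded by $C\|f\|_Y$ on $B_{r_0}\times(-\frac12,\frac12)$. In particular, $\cG f$ is continuous at the origin. It vanishes there by \eqref{eq:weighted}, and hence so does $\mathcal Wf$. Thus, on this cylinder,
\begin{equation}\label{eq:W}
|\nabla^k\mathcal Wf|\le C\rho^{1-k}\|f\|_Y\qquad(0\le k\le4).
\end{equation}
Since $\rho^{-3-\kappa}\in L^2_{\rm loc}(\R^4)$, the estimate \eqref{eq:weighted} also holds for $\mathcal Sf$ on this cylinder.

Let $\cQ(z)=\cD(a+z)-\cD(a)-\Delta^2z-\cB z$. With $z=\mathcal Sf$, we look for a solution of
\begin{equation}\label{eq:fix}
f=(\Id+\cB\cG)^{-1}\Big[1_{Q_\tau}\big(\mathcal L(a+z)-\partial_ta-\cD(a)-\cB\mathcal Wf-\cQ(z)\big)\Big].
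\end{equation}
If \eqref{eq:fix} holds, then $v=a+z$ solves \eqref{eq:v} in $Q_\tau$, because $\mathcal Pz=f$ and $\cB z=\cB\cG f+\cB\mathcal Wf$. We work in the ball $\|f\|_Y\le\varrho$, with $\varrho\le1$ so small that $|z|\le\eta_0$. We estimate the terms in $Y$; below, $o(1)$ refers to $\tau\to0$.

\emph{The residual.} The function $\partial_ta+\cD(a)$ vanishes on $B_{2r_0}$ and is bounded elsewhere. Its norm on $Q_\tau$ is $o(1)$.

\emph{The term $\cB\mathcal Wf$.} By \eqref{eq:B} and \eqref{eq:W}, it is bounded by $C\rho^{-3}1_{\cC}\|f\|_Y$. Its norm on $Q_\tau$ is $o(1)\|f\|_Y$.

\emph{The lower-order terms.} Let $v,v'$ lie in the admissible range, and put $n=1+\|v\|_{H^2}+\|v'\|_{H^2}$. The embedding $H^2\hookrightarrow L^\infty\cap W^{1,4}$ and the inequality $\|\nabla v\|_{L^4}^2\le C\|v\|_{L^\infty}\|v\|_{H^2}$ give
\[
\|q(v)\|_{H^2}\le Cn,\qquad\|q(v)-q(v')\|_{H^2}\le Cn\|v-v'\|_{H^2}.
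\]
Consequently,
\[
\|\mathcal L(v)\|\le Cn^2,\qquad\|\mathcal L(v)-\mathcal L(v')\|\le Cn^2\|v-v'\|_{H^2}.
\]
By \eqref{eq:a} and \eqref{eq:maxreg}, $n^2\le C|t|^{-1/4}$. Also $\rho^{-\kappa}\le|t|^{-\kappa/4}$, and $|t|^{-(1+\kappa)/4}$ is square integrable near $t=0$. So $f\mapsto1_{Q_\tau}\mathcal L(a+\mathcal Sf)$ has size and Lipschitz constant $o(1)$.

\emph{The quadratic term.} Since $|z|\le\eta_0$, $\cQ(z)$ vanishes on $Q_\tau\setminus\cC$. Up to a null set, $Q_\tau\cap\cC$ is covered by the disjoint sets
\[
D_n=B_{2^{-n}R}\times\{16^{-n-1}<|t|<16^{-n}\},\qquad n\ge n_0 .
\]
On $D_n$ we have $a=u$, and $\rho$ is comparable to $2^{-n}$.

Let $\mathbb X$ be the space $H^1_tL^2_x\cap L^2_tH^4_x$ on $D_0$. It embeds into $L^\infty_tH^2_x$. We have
\[
\cD(v)=\sM(v)\Delta^2v+\sum_kD\sM(v)[\partial_kv]\,\partial_k\Delta v ,
\]
and $H^2\hookrightarrow L^\infty\cap W^{1,4}$, $H^4\hookrightarrow W^{3,4}$. Hence $\cD:\mathbb X\to L^2(D_0)$ is of class $C^2$, with derivatives bounded on bounded sets.

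Put $z_n=S_{2^{-n}}z$ and $\beta_n(z)=2^{n(1/2+\kappa)}\|z_n\|_{\mathbb X}$. The estimate \eqref{eq:weighted} for $\mathcal Sf$ says that $\sum_n\beta_n(z)^2\le C\|f\|_Y^2$. For $z=\mathcal Sf$ and $z'=\mathcal Sf'$, scaling and Taylor's formula at $u$ give
\[
\|\rho^{-\kappa}(\cQ(z)-\cQ(z'))\|_{L^2(D_n)}\le C\big(\|z_n\|_{\mathbb X}+\|z_n'\|_{\mathbb X}\big)\beta_n(z-z')\le C\varrho\,\beta_n(z-z').
\]
Summing the squares, we see that $f\mapsto1_{Q_\tau}\cQ(\mathcal Sf)$ has Lipschitz constant $C\varrho$. It vanishes at $f=0$.

\smallskip
We now choose $\varrho$ small and then $\tau$ small. For both $u=u^1$ and $u=u^2$, the right side of \eqref{eq:fix} is then a contraction of the ball. We obtain two solutions $v^j=a^j+z^j$ of \eqref{eq:v} on $Q_\tau$. All operators in \eqref{eq:fix} are causal, and they agree for $j=1,2$ on $\{t<0\}$. Thus the Picard iterates starting from $f=0$ agree there, and $v^1=v^2$ for $t\le0$.

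\subsection{Conclusion}
For almost every $t$, the function $\mu^j=Av^j+q(v^j)$ lies in $D(A)$, so the boundary conditions hold. By \eqref{eq:maxreg} and interpolation, $Az^j\in L^4(-1,1;V)$. Together with \eqref{eq:a}, this gives
\[
\partial_tv^j\in L^{p_1}(-\tau,\tau;H),\qquad v^j\in L^{p_2}(-\tau,\tau;H^2),\qquad\mu^j\in L^{p_3}(-\tau,\tau;V)
\]
for all $p_1<\frac85$, $p_2<8$ and $p_3<\frac83$. In particular, $\mu^j\in L^2(-\tau,\tau;V)$. Also $v^j\in L^\infty(-\tau,\tau;V)$, because $|\nabla a^j|\le C|x|^{-1}\in L^2(\Omega)$. These two facts are where $d=3$ is needed. Since $v^j$ is continuous in time with values in $H$, the functions $\b c^j=\b c_*+\varsigma Lv^j$ define weak solutions across $t=0$, and (iv) holds.

Choose $t_0\in(-\tau,0)$ with $z^j(t_0)\in D(A^2)$. Shift time so that $t_0$ becomes the initial time, and put $T_*=-t_0$ and $T=\tau-t_0$. Then (i) follows from \eqref{eq:maxreg}. We check the remaining claims in the unshifted time.

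Near $x=0$ we have $v^j(x,0)=|x|^{i\omega}+z^j(x,0)$, with $z^j$ continuous. So $v^j(\cdot,0)$ has no limit at the origin and does not belong to $H^2$. By weak compactness, $\|v^j(t)\|_{H^2}\to\infty$ as $t\to0^-$, which proves (ii).

For $0<t\le\tau$ the functions $v^j(\cdot,t)$ are continuous, and
\[
|v^2(0,t)-v^1(0,t)|\ge|u^2(0,1)-u^1(0,1)|-C\varrho .
\]
The right side is positive if $\varrho$ was chosen small enough. This proves (iii).

Finally, $|v^j|\le3<\min\mathcal A_-$ for $t\ge0$. Thus the equations for $t\ge0$ are unchanged if $\sM$ is replaced by $\Id$ on $\{|u|\ge1\}$. By Proposition \ref{prop:model}(a), the resulting mobility $\widetilde M$ is smooth and lies within $\eta$ of $M_0=LL^T$. This proves (v) and Theorem \ref{thm:counter}. \qed

\appendix
\section{On the linearized operator}\label{app}
\begin{proof}[Proof of Proposition \ref{prop:linear}(a)]
The function $\rho$ satisfies the triangle inequality, and $\{\rho<s\}$ has measure $Cs^7$. Write $\rho=\rho(X)$ and $\rho'=\rho(X')$, and define
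\[
k(X,X')=
\begin{cases}
\rho^{-1}\rho(X-X')^{-6}&\text{if }\frac12\le\rho'/\rho\le2,\\
(\rho\rho')^{-7/2}\min\{\rho/\rho',\rho'/\rho\}^{1/4}&\text{otherwise.}
\end{cases}
\]
By Schur's test with the weight $\rho^{-7/2}$, this kernel defines a bounded operator on $L^2(\R^4)$.

We have $|\nabla^m\cK|\le C\rho^{-3-m}$ and $|\partial_t\cK|\le C\rho^{-7}$. Hence $|\cK(X-X')-\cK(-X')|\le C\rho\,\rho'^{-4}$ when $\rho'\ge2\rho$. It follows that, for $m\le3$ and $|\kappa|\le\frac14$, the kernel of $\rho^{m-4-\kappa}\nabla^m\cG\rho^\kappa$ is bounded by $Ck$.

For $m=4$ and $\kappa=0$, the estimate follows from Plancherel's theorem. In particular, $\Delta^2\cG$ has the multiplier $|\xi|^4/(i\xi_0+|\xi|^4)$, so its norm on $L^2$ is at most one. For $\kappa\ne0$ we argue as Stein \cite{St}. The difference $\rho^{-\kappa}\nabla^4\cG\rho^\kappa-\nabla^4\cG$ has the kernel $\nabla^4\cK(X-X')[(\rho'/\rho)^\kappa-1]$, which is bounded by $C|\kappa|k$. This gives the estimate for $m=4$, and also
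\begin{equation}\label{eq:norm1}
\|\Delta^2\cG\|_{Y_\kappa\to Y_\kappa}\le1+C|\kappa| .
\end{equation}
The identity $\mathcal P\cG f=f$ holds for $f\in C_c^\infty(\R^4\setminus\{0\})$ and extends by density. It yields the bound on $\partial_t\cG f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}(b)]
Let $\cC_\pm=\cC\cap\{\pm t>0\}$. The operator $\cB\cG$ is causal, and its outputs are supported in $\cC$. So $\Id+\cB\cG$ is triangular with respect to the partition of $\R^4$ into $\R^4\setminus\cC$, $\cC_-$ and $\cC_+$. It suffices to invert the diagonal blocks $\Id+1_{\cC_\pm}\cB\cG$ on the functions supported in $\cC_\pm$. The claims on $\{t<0\}$ then follow, since $u^1=u^2$ there. We show that each block is invertible for all small $\kappa$, with finitely many exceptions.

Fix a block, and split $1_{\cC_\pm}\cB\cG=\mathcal T_0+\mathcal T_1$, where $\mathcal T_0$ contains the fourth-order term in \eqref{eq:B}. Since $|\sM-\Id|\le1-\nu$, \eqref{eq:norm1} gives $\kappa_0\in(0,\frac14]$ such that $\|\mathcal T_0\|<1$ on $Y_\kappa$ for $|\kappa|\le\kappa_0$. The Neumann series defines $(\Id+\mathcal T_0)^{-1}$ consistently on these spaces. It remains to invert $\Id+\mathcal T$, where $\mathcal T=\mathcal T_1(\Id+\mathcal T_0)^{-1}$.

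On $\cC_\pm$ we use the variables $|t|=e^{4s}$ and $x=e^sy$, and we write $f=e^{(-7/2+i\omega)s}\tilde f(y,s)$. Then $Y_\kappa$ becomes, with an equivalent norm,
\[
L^2(\R,e^{-2\kappa s}\mathrm ds;\mathbb H),\qquad\mathbb H=L^2(B_R;\R^2).
\]
Both $\mathcal T_0$ and $\mathcal T_1$ commute with $S_\lambda$, so $\mathcal T$ commutes with translations in $s$. We now complexify $\mathbb H$. The operator $\mathcal T$ is bounded on $\mathbb Y=Y_{\kappa_0}+Y_{-\kappa_0}$. It is compact from $\mathbb Y$ to $L^2(0,1;\mathbb H)$, by \eqref{eq:weighted} and the Aubin--Lions lemma, because $\mathcal T_1$ involves at most three derivatives.

For $\lambda\in\C$ with $|\Re\lambda|<\kappa_0$ and for $\varphi\in\mathbb H$, the function $e^{\lambda s}\varphi$ belongs to $\mathbb Y$ and depends holomorphically on $\lambda$. By translation invariance,
\[
\mathcal T(e^{\lambda s}\varphi)=e^{\lambda s}\,\widehat{\mathcal T}(\lambda)\varphi ,
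\]
where $\widehat{\mathcal T}(\lambda)$ is a holomorphic family of compact operators on $\mathbb H$.

Suppose that $|\Re\lambda_n|\le\kappa_0/2$, $|\Im\lambda_n|\to\infty$ and $\|\varphi_n\|_{\mathbb H}=1$. Then $e^{\lambda_ns}\varphi_n\rightharpoonup0$ in $\mathbb Y$ by the Riemann--Lebesgue lemma, and compactness gives $\widehat{\mathcal T}(\lambda_n)\varphi_n\to0$. Thus $\|\widehat{\mathcal T}(\lambda)\|\to0$ as $\lambda\to\infty$ in the strip $|\Re\lambda|\le\kappa_0/2$.

The analytic Fredholm theorem \cite[Theorem VI.14]{RS} states that the identity plus a holomorphic family of compact operators, on a connected open set, is either nowhere invertible or invertible off a discrete set. Hence $\Id+\widehat{\mathcal T}(\lambda)$ is invertible at all but finitely many points of this strip. If the line $\Re\lambda=\kappa$ avoids these points, the inverse is uniformly bounded on the line.

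Finally, let $\tilde f\in C_c^\infty(\R;\mathbb H)$. The inversion formula for its two-sided Laplace transform along $\Re\lambda=\kappa$ is a Bochner integral in $\mathbb Y$. Applying $\mathcal T$ under the integral shows that $\mathcal T$ acts on $Y_\kappa$ as the multiplier $\widehat{\mathcal T}(\kappa+i\,\cdot)$. By Plancherel's theorem, $\Id+\mathcal T$ is invertible on $Y_\kappa$. There are only finitely many blocks, so one $\kappa\in(0,\kappa_0/2]$ serves all of them.
\end{proof}

\end{document}
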